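# The exact rate in the central limit theorem for the hierarchy of freeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franz and Lenczewski proved that normalized sums of $m$-free variables converge in moments to a law with $m+1$ atoms. We find the exact worst-case rate of convergence in the Lévy distance, for every $m$ and under every moment assumption of order $r>2$. The answer is arithmetic: for an unbounded law with a finite fifth moment, the rate $n^{-1/2}$ holds if and only if $m+2$ is prime. We also prove Berry–Esseen bounds that are uniform in $m$, for non-identically distributed summands with only second moments.

## 1. Introduction

Lenczewski's hierarchy of freeness [L1] interpolates between Boolean independence ($m=1$) and free independence ($m=\infty$).

Let $\mu_1,\dots,\mu_n$ be centered probability measures with variances $v_i>0$ and $\sum v_i=1$. Write $\mu^{(m)}$ for the law of the sum of $m$-free variables with these laws, so that $\mu^{(\infty)}=\mu_1\boxplus\dots\boxplus\mu_n$. Put
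$$
L_r=\sum_i\int|x|^r\,d\mu_i,\qquad \Lambda_r=\sum_i\int x^2\min(1,|x|)^{r-2}\,d\mu_i .
$$
Thus $\Lambda_r\le L_s$ for $2<s\le r$. Call $\mu$ *standard* if it has mean $0$ and variance $1$. If every $\mu_i$ is the dilation of a standard $\mu$ by $n^{-1/2}$, we write $\mu_{m,n}$ for $\mu^{(m)}$. The Lévy and Kolmogorov distances are $d_L$ and $d_K$, and $\gamma_\infty$ is the standard semicircle law.

### Previous results

Franz and Lenczewski [FL, Theorems 3.5 and 5.3] proved that, if $\mu$ has all moments, then $\mu_{m,n}$ converges in moments to
$$
\gamma_m=\sum_{j=1}^{m+1}b_j\delta_{x_j},\qquad x_j=2\cos\frac{j\pi}{m+2},\qquad b_j=\frac{2}{m+2}\sin^2\frac{j\pi}{m+2}.
$$
Sharp rates are known at the two ends of the hierarchy.

* **$m=1$.** After work of Arizmendi–Salazar [AS] and Salazar [S], Maejima and Sakuma [MS2] proved that a finite moment of order $r>2$ gives $d_L(\mu_{1,n},\gamma_1)=O(n^{-\min\{(r-2)/6,\,1/2\}})$. They also showed that this exponent is optimal.
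* **$m=\infty$.** Improving on Chistyakov–Götze [CG1], Maejima and Sakuma [MS1, Theorem 1.2 and Lemma 7.1] proved, with an absolute constant,
$$
d_K(\mu^{(\infty)},\gamma_\infty)\le C\Lambda_3. \tag{1}
$$

The approximation of free convolution by $m$-free convolutions is studied in [L2]. The $m$-free convolution is also a tree convolution in the sense of [JL, DJW]. The limit theorems in those two papers concern iterated compositions of one fixed tree, which give different sums. I know of no previous rate in the Franz–Lenczewski theorem for $2\le m<\infty$.

### New results

Define the exponent $e_m(r)$ by the following table.

| | $2<r\le4$ | $4\le r\le5$ | $r\ge5$ |
|---|---|---|---|
| $m+2$ prime | $\frac{r-2}{6}$ | $\frac{r-2}{6}$ | $\frac12$ |
| $m+2$ composite | $\frac{r-2}{6}$ | $\frac{r-2}{2r-2}$ | $\frac{r-2}{2r-2}$ |

**Theorem 1 (exact rate).** For each $r>2$ there is $M_r$ such that, for $M\ge M_r$, $1\le m<\infty$ and all $n\ge1$,
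$$
c\,n^{-e_m(r)}\le\sup\Big\{d_L(\mu_{m,n},\gamma_m):\ \mu\text{ standard},\ \int|x|^rd\mu\le M\Big\}\le C\,n^{-e_m(r)} .
$$
Here $c,C>0$ depend only on $m,r,M$.

The dichotomy also holds for each individual law.

**Theorem 2.** Let $1\le m<\infty$ and let $\mu$ be standard with a finite fifth absolute moment. If $m+2$ is prime or $\mu$ has compact support, then $d_L(\mu_{m,n},\gamma_m)=O(n^{-1/2})$. In every other case, $\sqrt n\,d_L(\mu_{m,n},\gamma_m)\to\infty$.

**Theorem 3 (bounds uniform in $m$).** There is an absolute constant $C$ such that, for all $\mu_1,\dots,\mu_n$ as above and all $1\le m<\infty$:

(a) $d_K(\mu^{(m)},\mu^{(\infty)})\le C\sup_x\mu^{(\infty)}([x,x+1/m])$;

(b) $d_K(\mu^{(m)},\gamma_\infty)\le C(\Lambda_3+1/m)$;

(c) $d_L(\mu^{(m)},\gamma_m)\le C\big(\Lambda_3+\min\{1/m,\,(\Lambda_4/m)^{1/3}\}\big)$.

The bound (b) is sharp in both parameters at once: one standard two-point law satisfies $d_K(\mu_{m,n},\gamma_\infty)\asymp n^{-1/2}+m^{-1}$ for all $m,n$.

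Lindeberg's condition implies $\Lambda_4\le\Lambda_3\to0$. So (c) gives the $m$-free central limit theorem under Lindeberg's condition, uniformly in $m$.

For $m=1$, the exponent in Theorem 1 and the statement of Theorem 2 are due to [MS2]. The estimate (1) is used only in Theorem 3(b) and (c). I do not claim that the dependence on $m$ in (c) is optimal.

## 2. The model and three lemmas

Throughout, $z=x+iy$ lies in the upper half-plane $\mathbb H$. Put $G_\nu(z)=\int(z-t)^{-1}d\nu(t)$ and $F_\nu=1/G_\nu$. For a probability measure $\nu$,
$$
\operatorname{Im}F_\nu(z)\ge y,\qquad\text{equivalently}\qquad|\operatorname{Im}G_\nu(z)|\ge y|G_\nu(z)|^2. \tag{2}
$$

By [M, Proposition 2.2], the formula $F_\mu(z)=z-G_\sigma(z)$ is a bijection between centered laws $\mu$ of variance $v$ and positive measures $\sigma$ of mass $v$. Call $\sigma$ the *Maassen measure* of $\mu$.

On $\mathbb C\Omega\oplus L^2(\sigma)$, let $D$ be $0$ on $\Omega$ and multiplication by $t$ on $L^2(\sigma)$. Let $\xi\in L^2(\sigma)$ be the constant function $1$, and put $B=\xi\Omega^*+\Omega\xi^*$. Then $\mu$ is the spectral measure of $X=D+B$ at the cyclic vector $\Omega$. In particular, $\mu$ has compact support if and only if $\sigma$ does.

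Let $\sigma_i$ be the Maassen measure of $\mu_i$. Put $H_i=L^2(\sigma_i)$, $K_i=G_{\sigma_i}$ and $\rho=\sum_i\sigma_i$, a probability measure. The $m$-free variables act on the truncated free product
$$
\mathbb C\Omega\oplus\bigoplus_{k=1}^m\ \bigoplus_{i_1\ne i_2,\dots,\,i_{k-1}\ne i_k}H_{i_1}\otimes\dots\otimes H_{i_k}.
$$
The $i$-th variable acts as in the free product, except that it is zero on words of length $m$ that do not begin with $i$. This is the representation $\pi^{\otimes m}$ of [FL, §2]: the $k$-th factor from the right occupies inner site $k$. The definition also makes sense for unbounded variables.

The sum of the variables is the self-adjoint operator
$$
S=\ell+\ell^*+D .
$$
Here $D$ multiplies by the leftmost variable and kills $\Omega$. On a word $h$ of length less than $m$, we have $\ell h=\sum_i\xi_i\otimes h$, where $i$ runs over the indices other than the first letter of $h$. On words of length $m$, $\ell=0$. Thus $\|\ell\|\le1$.

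The law $\mu^{(m)}$ is the spectral measure of $S$ at $\Omega$. Taking Schur complements, starting with the longest words, gives the known recursion (compare [L2, DJW])
$$
\omega_i^{(0)}=z,\qquad\omega_i^{(k+1)}=z-\sum_{j\ne i}K_j(\omega_j^{(k)}),\qquad F_{\mu^{(m)}}=z-\sum_jK_j(\omega_j^{(m-1)}). \tag{3}
$$

For $\mu_{m,n}$, the measure $\rho$ is the dilation by $n^{-1/2}$ of the Maassen measure of $\mu$, and (3) becomes
$$
w_0=z,\qquad w_{k+1}=z-c_kG_\rho(w_k),\qquad F_{\mu_{m,n}}=w_m, \tag{4}
$$
where $c_k=1-1/n$ for $k<m-1$ and $c_{m-1}=1$.

Define polynomials $P_k$ by $P_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$, and put $f_k=P_{k+1}/P_k$. By [FL, §5],
$$
f_0=z,\qquad f_{k+1}=z-1/f_k,\qquad F_{\gamma_m}=f_m .
$$
So $\gamma_m$ is the spectral measure, at an endpoint, of the adjacency matrix $J$ of a path with $m+1$ vertices. Comparing Riemann sums with $\frac2\pi\int\sin^2\theta\,d\theta$ gives
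$$
d_K(\gamma_m,\gamma_\infty)\le C/m. \tag{5}
$$

**Lemma 4 (moments).** Let $\mu$ be centered, with variance $v$ and Maassen measure $\sigma$.

(i) If $v\le1$, then $v^2+\int\min(1,t^2)\,d\sigma\le C\int x^2\min(1,x^2)\,d\mu$.

(ii) For $r>2$, $\int|x|^rd\mu\asymp_r v^{r/2}+\int|t|^{r-2}d\sigma$.

*Proof.* (i) Splitting at $|x|=1$ gives $v^2\le2\int x^2\min(1,x^2)\,d\mu$. This settles the case $v\ge\frac12$. Otherwise put $a=\int ix^2(i-x)^{-1}d\mu$. Then $|a|\le v$ and $iG_\sigma(i)=a/(1-a)$. Hence
$$
\int\frac{t^2}{1+t^2}\,d\sigma=v-\operatorname{Re}\frac a{1-a}\le\int\frac{x^4}{1+x^2}\,d\mu+2v^2 .
$$

(ii) With $s=(r-2)/2$, the two integrals are $\||X|^s\xi\|^2$ and $\||D|^s\xi\|^2$. Both sides of (ii) are homogeneous of degree $r$ under dilation. It therefore suffices to bound either side when the other equals $1$.

Take $(A,A')=(X,D)$ if the left side is $1$, and $(A,A')=(D,X)$ if the right side is $1$. Write $\langle A\rangle=(1+A^2)^{1/2}$. In both cases $\|B\|\le1$ and $\|\langle A\rangle^s\Omega\|+\|\langle A\rangle^s\xi\|\le C_r$. Consequently $\|\langle A\rangle^sB\|\le C_r$.

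We claim that $\|\langle A'\rangle^\theta u\|\le C_r\|\langle A\rangle^\theta u\|$ for $0\le\theta\le s$. The inequality is clear for $\theta=1$, and Löwner–Heinz gives it for $\theta\le1$. It passes from $\theta$ to $\theta+1$ by the identity
$$
\|\langle A'\rangle^{\theta+1}u\|^2=\|\langle A'\rangle^\theta u\|^2+\|\langle A'\rangle^\theta(A\pm B)u\|^2 .
$$
Now take $u=\xi$. ∎

Part (i) of the next lemma is a form of Pleijel's inequality [P]. Part (ii) is the standard argument for distributional boundary values.

**Lemma 5 (smoothing).** Let $\nu,\nu'$ be probability measures and $\Delta=G_\nu-G_{\nu'}$.

(i) For every $z\in\mathbb H$,
$$
|(\nu-\nu')((x,\infty))|\le C\Big(\int_y^\infty|\Delta(x+is)|\,ds+y|\Delta(z)|+y|\operatorname{Im}G_{\nu'}(z)|\Big).
$$

(ii) If $|\Delta(z)|\le A\big((\delta/y)^2+(\delta/y)^5\big)$ on $\mathbb H$, then $d_L(\nu,\nu')\le C(1+A)\delta$.

*Proof.* Put $U_\nu(z)=\int\arg(z-t)\,d\nu(t)$. Then $\partial_yU_\nu=\operatorname{Re}G_\nu$, and $U_\nu\to\pi/2$ as $y\to\infty$. So
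$$
U_\nu(z)-U_{\nu'}(z)=-\int_y^\infty\operatorname{Re}\Delta(x+is)\,ds. \tag{6}
$$

(i) With $u=(t-x)/y$,
$$
\pi1_{t>x}-\arg(z-t)+y\operatorname{Re}\frac1{z-t}=\arctan\frac1u-\frac u{1+u^2}=O\Big(\frac1{1+u^2}\Big),
$$
where the value at $u=0$ is $-\pi/2$. Integrating gives
$$
\pi\nu((x,\infty))=U_\nu(z)-y\operatorname{Re}G_\nu(z)+O(y|\operatorname{Im}G_\nu(z)|).
$$
Subtract the same formula for $\nu'$ and use (6).

(ii) Let $\varphi$ be a smooth probability density supported in $[-\delta,\delta]$, with $\|\varphi^{(j)}\|_1\le C\delta^{-j}$ for $j\le6$. Fix $x$ and set $g(y)=\int\varphi(u)\Delta(x+u+iy)\,du$. Holomorphy and integration by parts give
$$
|g^{(j)}(y)|\le CA\delta^{-j}\big((\delta/y)^2+(\delta/y)^5\big),\qquad j\le6.
$$
For $y\le\delta$, Taylor's formula at $\delta$ yields $|g(y)|\le CA+\int_y^\delta s^5|g^{(6)}(s)|\,ds\le CA$. Hence $\int_0^\infty|g|\le CA\delta$.

Average (6) against $\varphi$ and let $y\downarrow0$. This gives
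$$
\Big|\int\varphi(u)\,(\nu-\nu')((x+u,\infty))\,du\Big|\le CA\delta .
$$
Therefore $\nu((x+\delta,\infty))\le\nu'((x-\delta,\infty))+CA\delta$, and likewise with $\nu$ and $\nu'$ exchanged. ∎

**Lemma 6 (compression).** Let $\Pi$ be an orthogonal projection whose range contains $\Omega$ and lies in the domain of $S$. Let $S'$ be a bounded self-adjoint operator on this range, with spectral measure $\nu'$ at $\Omega$. If $\|\Pi S\Pi-S'\|\le a$ and $\|(1-\Pi)S\Pi\|^2\le b$, then
$$
|G_{\mu^{(m)}}(z)-G_{\nu'}(z)|\le\frac{|\operatorname{Im}G_{\nu'}(z)|}{y}\Big(a+\frac{a^2+b}y\Big).
$$

*Proof.* Put $u_z=(z-S')^{-1}\Omega$ and $r_z=(S-S')u_z$. Then $(z-S)^{-1}\Omega=u_z+(z-S)^{-1}r_z$. Using this at $z$ and at $\bar z$, the difference of the transforms equals
$$
\langle u_{\bar z},r_z\rangle+\langle r_{\bar z},(z-S)^{-1}r_z\rangle .
$$
Now use $\|u_z\|^2=\|u_{\bar z}\|^2=|\operatorname{Im}G_{\nu'}(z)|/y$, $\|\Pi r_z\|\le a\|u_z\|$ and $\|r_z\|^2\le(a^2+b)\|u_z\|^2$. ∎

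## 3. Proof of Theorem 3

Constants in this section are absolute.

### Parts (a) and (b)

Write $G=G_{\mu^{(\infty)}}$, $F=1/G$ and $\Delta=G_{\mu^{(m)}}-G$. The subordination theorem (see [BB, CG2]) provides functions $\omega_i$ on $\mathbb H$ with
$$
\operatorname{Im}\omega_i\ge y,\qquad F_{\mu_i}(\omega_i)=F,\qquad\sum_i\omega_i=z+(n-1)F .
$$
It follows that $\omega_i=z-\sum_{j\ne i}K_j(\omega_j)$ and $F=z-\sum_jK_j(\omega_j)$.

On $\{\operatorname{Im}w\ge y\}$ we have $|K_j|\le v_j/y$ and $|K_j'|\le v_j/y^2$. Induction in (3) gives $|\omega_i^{(k)}-\omega_i|\le y^{-2k-1}$. Hence
$$
|F_{\mu^{(m)}}-F|\le y^{-2m-1},\qquad|\Delta|\le y^{-2m-3}. \tag{7}
$$

On the line $y=2$, (2) and (7) give
$$
\frac{|\Delta|^2}{|\operatorname{Im}G_{\mu^{(m)}}|\,|\operatorname{Im}G|}=\frac{|F_{\mu^{(m)}}-F|^2}{\operatorname{Im}F_{\mu^{(m)}}\operatorname{Im}F}\le(4^{-m-1})^2 .
$$
Since $|\operatorname{Im}G_{\mu^{(m)}}|\le|\operatorname{Im}G|+|\Delta|$, we get $|\Delta|\le4^{-m}|\operatorname{Im}G|$ on that line.

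We now carry this relative estimate towards the real axis. For $t\in\mathbb R$, let $R=(G_{\mu^{(m)}}-t)/(G-t)$. Both numerator and denominator lie in the open lower half-plane, so $R$ omits $(-\infty,0]$. Thus
$$
\psi=\frac{\sqrt R-1}{\sqrt R+1}
$$
is holomorphic on $\mathbb H$, with $|\psi|<1$. On $y=2$ we have $|\psi|\le|R-1|\le4^{-m}$. Hadamard's three-lines theorem gives $|\psi|\le2^{-my}$ for $0<y\le2$.

Use $R-1=4\psi/(1-\psi)^2$, and at a given point $z$ choose $t=\operatorname{Re}G(z)$. The result is
$$
|\Delta(z)|\le16\cdot2^{-my}\,|\operatorname{Im}G(z)|,\qquad1/m\le y\le2. \tag{8}
$$

Let $Q=\sup_x\mu^{(\infty)}([x,x+1/m])$. Cutting $\mathbb R$ into intervals of length $1/m$ shows that $|\operatorname{Im}G|\le CmQ$ for $y\ge1/m$. Lemma 5(i) at $y=1/m$, together with (7) and (8), gives
$$
d_K(\mu^{(m)},\mu^{(\infty)})\le CQ+C4^{-m}.
$$
Chebyshev's inequality gives $Q\ge c/m$, which proves (a). By (1), $Q\le C(\Lambda_3+1/m)$. So (a) and (1) give (b).

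### Sharpness of (b)

Let $\mu$ be the standard two-point law with Maassen measure $\delta_1$. Then $\Lambda_3\le Cn^{-1/2}$ and $\|S\|\le3$. The third moment of $\mu_{m,n}$ is $\int t\,d\rho=n^{-1/2}$, while those of $\gamma_m$ and $\gamma_\infty$ vanish. For laws on $[-3,3]$, third moments differ by at most a constant times the Lévy distance. Hence
$$
d_L(\mu_{m,n},\gamma_m)\ge cn^{-1/2},\qquad d_K(\mu_{m,n},\gamma_\infty)\ge cn^{-1/2}. \tag{9}
$$
By (4), $F_{\mu_{m,n}}$ is rational of degree at most $m+1$. So $\mu_{m,n}$ has an atom of mass at least $1/(m+1)$, and $d_K(\mu_{m,n},\gamma_\infty)\ge1/(2m+2)$.

### Part (c)

Let $c_0$ be the constant of the next proposition. If $\Lambda_4>c_0m^{-2}$, then (c) follows from (b) and (5). The proposition covers the other case.

**Proposition 7.** There is $c_0>0$ such that $\Lambda_4\le c_0m^{-2}$ implies $d_L(\mu^{(m)},\gamma_m)\le C(\Lambda_4/m)^{1/3}$.

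*Proof.* Put
$$
\beta=\sum_iv_i^2+\int\min(1,t^2)\,d\rho,\qquad\alpha=\int_{[-1,1]}t\,d\rho,\qquad\delta=(\beta/m)^{1/3}.
$$
By Lemma 4(i), $\beta\le C\Lambda_4$. For small $c_0$, the number $\beta$ is small and $|\alpha|\le\sqrt\beta\le\delta\le1/m$.

*An almost invariant subspace.* Let $\eta_i=1_{[-1,1]}\in H_i$ and $p_i=\|\eta_i\|^2\le v_i$. Put $e_0=\Omega$ and $e_k=\sum\eta_{i_1}\otimes\dots\otimes\eta_{i_k}$, summed over all words of length $k$ with distinct neighbouring letters.

Let $s_{k,i}$ be the fraction of $\|e_k\|^2$ carried by words beginning with $i$, with $s_{0,i}=0$. Then
$$
q_k:=\frac{\|e_{k+1}\|^2}{\|e_k\|^2}=\sum_ip_i(1-s_{k,i}),\qquad s_{k+1,i}=\frac{p_i(1-s_{k,i})}{q_k}.
$$
Induction gives $s_{k,i}\le2p_i$ and $\frac12\le1-2\beta\le q_k\le1$.

Let $\Pi$ project onto the span of $e_0,\dots,e_m$. In the normalized basis, $\Pi S\Pi$ is a Jacobi matrix with off-diagonal entries $\sqrt{q_k}$. Its diagonal entry is $0$ for $k=0$, and for $k\ge1$ it is
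$$
q_{k-1}^{-1}\sum_i(1-s_{k-1,i})\int_{[-1,1]}t\,d\sigma_i=\alpha+O(\beta).
$$
So $\|\Pi S\Pi-J_\alpha\|\le C\beta$, where $J_\alpha=J+\alpha\operatorname{diag}(0,1,\dots,1)$.

Each of the vectors
$$
\ell e_k-e_{k+1}\ \ (k<m),\qquad De_k,\qquad\ell^*e_k-\Big(\sum_ip_i\Big)e_{k-1}\ \ (k\ge1)
$$
has squared norm at most $2\beta\|e_k\|^2$. This follows, respectively, from $\rho(|t|>1)\le\beta$, from $\int_{[-1,1]}t^2d\rho\le\beta$, and from $\max p_i^2\le\beta$. Since $\Pi$ preserves word length and words of different lengths are orthogonal, $\|(1-\Pi)S\Pi\|^2\le C\beta$.

*The spectral measure $\nu_\alpha$ of $J_\alpha$.* We have $F_{\nu_\alpha}(z+\alpha)=f_m(z)+\alpha$. Write $1+\alpha e^{-i\theta}=A(\theta)e^{i\phi(\theta)}$, where $A-1$, $\phi$ and $\phi'$ are $O(|\alpha|)$. Then
$$
G_{\nu_\alpha}(\alpha+2\cos\theta)=\frac{\sin((m+1)\theta)}{A(\theta)\sin((m+2)\theta+\phi(\theta))}.
$$
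The atoms are $\alpha+2\cos\theta_j$, where $(m+2)\theta_j+\phi(\theta_j)=j\pi$ and $1\le j\le m+1$. Computing residues, with $A\sin(\theta+\phi)=\sin\theta$, gives the masses
$$
\frac{2\sin^2\theta_j}{A(\theta_j)^2\,(m+2+\phi'(\theta_j))}=b_j+O(|\alpha|/m).
$$
Thus $d_L(\nu_\alpha,\gamma_m)\le C|\alpha|\le C\delta$. With (5), this gives $\nu_\alpha(I)\le C(|I|+1/m)$ for every interval $I$. Hence
$$
|\operatorname{Im}G_{\nu_\alpha}|\le\min\{1/y,\ C+C/(my)\}.
$$

Lemma 6 with $S'=J_\alpha$ now yields
$$
|G_{\mu^{(m)}}-G_{\nu_\alpha}|\le C\Big(\frac\beta{y^2}+\frac\beta{my^3}\Big)\le C\big((\delta/y)^2+(\delta/y)^3\big).
$$
By Lemma 5(ii), $d_L(\mu^{(m)},\nu_\alpha)\le C\delta$. ∎

## 4. The upper bounds in Theorems 1 and 2

From now on $m$ is fixed, and constants may depend on $m,r,M$. For $\mu_{m,n}$ we have $L_r\le Mn^{-(r-2)/2}$, and we may assume that $n$ is large.

If $r\le4$, then $\Lambda_4\le L_r$, so Proposition 7 gives the upper bound in Theorem 1.

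### The prime case

**Proposition 8.** If $m+2$ is prime and $2<r\le5$, then $d_L(\mu^{(m)},\gamma_m)\le C_{m,r}L_r^{1/3}$. The summands need not be identically distributed.

*Proof.* We may assume that $\varepsilon=L_r^{1/3}$ is small. Lemma 4(ii) and Hölder's inequality give
$$
\int|t|^{r-2}d\rho\le C\varepsilon^3,\qquad\int\min(1,|t|)\,d\rho\le C\varepsilon,\qquad\max_iv_i\le L_r^{2/r}\le\varepsilon .
$$

Since $m+2$ is prime, it does not divide $(k+1)j$ for $0\le k\le m$ and $1\le j\le m+1$. Hence $P_k(x_j)\ne0$ for these $k,j$. We can therefore choose $\tau\in(0,1)$ and disjoint closed discs $E_j$ centered at $x_j$, depending only on $m$, such that:

* $f_0,\dots,f_m$ are holomorphic near $E_j$;
* $|f_k|\ge3\tau$ on $E_j$ for $k<m$;
* the simple zero $x_j$ is the only zero of $f_m$ in $E_j$.

Let $\Pi$ project onto $\Omega$ and the functions supported where all variables lie in $[-\tau,\tau]$. The operators $D$ and $\ell^*$ preserve its range, so
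$$
\|(1-\Pi)S\Pi\|^2\le\rho(|t|>\tau)\le C\varepsilon^3 .
$$
Let $\nu$ be the spectral measure of $\Pi S\Pi$. Lemma 6 gives $|G_{\mu^{(m)}}-G_\nu|\le C(\varepsilon/y)^3$. By Lemma 5(ii), $d_L(\mu^{(m)},\nu)\le C\varepsilon$.

The function $F_\nu$ is given by (3), with $K_i$ replaced by the Cauchy transform $\widetilde K_i$ of $\sigma_i|_{[-\tau,\tau]}$. For $|w|\ge2\tau$,
$$
\Big|\sum_i\widetilde K_i(w)-\frac1w\Big|\le C\varepsilon,\qquad|\widetilde K_i(w)|+|\widetilde K_i'(w)|\le Cv_i .
$$
By induction on $k$, the iterates in this recursion extend holomorphically to $E_j$ and differ there from $f_k$ by $O(\varepsilon)$. In particular, $F_\nu=f_m+O(\varepsilon)$ on $E_j$.

By Rouché's theorem, $F_\nu$ has exactly one zero in $E_j$. It is real by symmetry and equals $x_j+O(\varepsilon)$. Integrating $1/F_\nu$ around $\partial E_j$ shows that $\nu$ has an atom there of mass $b_j+O(\varepsilon)$. Since $\sum b_j=1$, we conclude that $d_L(\nu,\gamma_m)\le C\varepsilon$. ∎

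Using $r=5$ when higher moments are finite, this proves the upper bounds in Theorems 1 and 2 for prime $m+2$.

### Bounded laws

If $\rho$ in (4) is supported in $[-\delta,\delta]$, then for every $m$,
$$
d_L(\mu_{m,n},\gamma_m)\le C_m(\delta+1/n). \tag{10}
$$

To see this, let $n\ge2$ and let $V$ be the partial isometry in the polar decomposition of $\ell$. It is isometric on words of length less than $m$, and $\|\ell-V\|\le1/n$. So $V+V^*$ is a direct sum of adjacency matrices of paths with at most $m+1$ vertices. Its spectrum lies in a finite set depending only on $m$, and its spectral measure at $\Omega$ is $\gamma_m$.

Put $\varepsilon=\delta+2/n$, so that $\|S-V-V^*\|\le\varepsilon$. For small $\varepsilon$, the spectrum of $S$ lies within $\varepsilon$ of that finite set. The corresponding Riesz projections of the two operators differ in norm by $O_m(\varepsilon)$. This proves (10), and with it Theorem 2 for compactly supported $\mu$.

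### Arbitrary $m$ and $r>4$

Put $\delta=n^{-(r-2)/(2r-2)}$. By Lemma 4(ii), $\int|t|^{r-2}d\rho\le C\delta^{r-1}$. Hence
$$
\int_{|t|>\delta}|t|\,d\rho\le C\delta^2,\qquad\int_{|t|>\delta}t^2\,d\rho\le C\delta^3 .
$$
Let $\rho'$ be obtained by moving the mass of $\rho$ outside $[-\delta,\delta]$ to $0$. Let $w_k'$ and $\nu$ be the iterates and the law that (4) defines from $\rho'$. By (10), $d_L(\nu,\gamma_m)\le C\delta$.

For $\operatorname{Im}w\ge y$,
$$
|G_\rho(w)-G_{\rho'}(w)|=\Big|\int_{|t|>\delta}\Big(\frac t{w^2}+\frac{t^2}{w^2(w-t)}\Big)d\rho\Big|\le\frac{C\delta^2}{|w|^2}\Big(1+\frac\delta y\Big),
$$
while
$$
|\operatorname{Im}G_{\rho'}(w)|\ge\frac y{(|w|+\delta)^2}\ge\frac y{|w|^2}\Big(1+\frac\delta y\Big)^{-2}.
$$
The ratio of these quantities is at most $\kappa:=C\delta^2y^{-1}(1+\delta/y)^3$.

Let $d_{\mathbb H}$ be the hyperbolic distance on $\mathbb H$, and suppose that $\kappa\le\frac12$. Then $z-c_kG_\rho(w)$ and $z-c_kG_{\rho'}(w)$ are at hyperbolic distance at most $2\kappa$. By the Schwarz–Pick lemma,
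$$
d_{\mathbb H}(w_{k+1},w'_{k+1})\le d_{\mathbb H}(w_k,w_k')+2\kappa ,
$$
so $d_{\mathbb H}(w_m,w_m')\le2m\kappa$. The map $w\mapsto-1/w$ is an isometry, and $|a-b|=2\sinh(d_{\mathbb H}(a,b)/2)\sqrt{\operatorname{Im}a\operatorname{Im}b}$. Therefore
$$
|G_{\mu_{m,n}}-G_\nu|\le C\kappa/y\le C(\delta/y)^2(1+\delta/y)^3 .
$$
If $\kappa>\frac12$, the same estimate follows from the trivial bound $2/y$.

Lemma 5(ii) gives $d_L(\mu_{m,n},\nu)\le C\delta$. All upper bounds are now proved.

## 5. The lower bounds in Theorem 1

The bound (9) handles the exponent $\frac12$. It also handles any bounded range of $n$, after adjusting $c$. So let $n$ be large.

We use two constructions. Case A extends an idea of [MS2], which places a small part of $\rho$ just beyond an atom of the limit. Case B uses a zero shared by $f_m$ and an earlier $f_j$, and has no Boolean counterpart.

* **Case A** ($m$ arbitrary, $2<r\le5$). Put $x_*=t_*=x_1$, $j=0$, $\delta=n^{-(r-2)/6}$ and $p=\delta^3$.
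* **Case B** ($m+2$ composite, $r\ge4$). Choose a divisor $q$ of $m+2$ with $2\le q\le(m+2)/2$. Put $x_*=2\cos(\pi/q)$, $t_*=0$, $j=q-2$ and $p=\delta=n^{-(r-2)/(2r-2)}$.

In both cases $x_*$ is an atom of $\gamma_m$, $j<m$, $f_j(x_*)=t_*$ and $1/n\le\delta^2$. We construct $\mu$ with $d_L(\mu_{m,n},\gamma_m)\ge c\delta$.

Let $Y$ have a smooth density supported in $[1,4]$ and positive on $(1,4)$. Its Cauchy transform $g$ is bounded and continuous on $\overline{\mathbb H}$. Moreover $\operatorname{Im}g<0$ on $[2,3]$, and $|wg(w)-1|\le C\min(1,1/|w|)$. Put
$$
\rho=(1-p)\delta_0+p\,\mathrm{Law}(t_*+\delta Y),\qquad\text{so that}\qquad G_\rho(w)=\frac{1-p}w+\frac p\delta\,g\Big(\frac{w-t_*}\delta\Big).
$$
The dilation of $\rho$ by $\sqrt n$ has $(r-2)$-th absolute moment at most $6^{r-2}$. By Lemma 4(ii), it is the Maassen measure of a standard $\mu$ with $\int|x|^rd\mu\le M_r$. We take $M_r$ large enough to include the two-point law in (9).

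*The iterates stay close to $f_k$.* Let $\chi(a,b)=|a-b|(1+|a|^2)^{-1/2}(1+|b|^2)^{-1/2}$ be the chordal metric. It is invariant under inversion and satisfies $\chi(\lambda a,a)\le|1-\lambda|$.

In Case A, $G_\rho(w)=(1-p)/w+O(\delta^2)$. In Case B, $|wG_\rho(w)-1|\le Cp\min(1,\delta/|w|)$, so $|1/G_\rho(w)-w|\le C\delta^2$. In both cases,
$$
\chi(c_kG_\rho(w),1/w)\le C\delta^2\qquad(w\in\mathbb H).
$$
For $|z|\le3$ the maps $u\mapsto z-u$ are uniformly Lipschitz in $\chi$. Induction in (4) therefore gives
$$
\chi(w_k,f_k)\le C\delta^2\ \ (k\le m),\qquad\chi(c_kG_\rho(w_k),1/f_k)\le C\delta^2\ \ (k<m). \tag{11}
$$

*Mass away from the atoms.* Let $a=f_j'(x_*)$, which is at least $1$ by (2). Put
$$
I=[x_*+2\delta/a,\ x_*+3\delta/a],
$$
and take $x\in I$ and $0<y\le\delta^2$. The $P_k$ have simple zeros, so $c\delta\le|f_k(z)|\le C/\delta$. Then (11) gives
$$
|w_k|\asymp|f_k|,\qquad|G_\rho(w_k)|\asymp|f_k|^{-1}.
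$$

Also $w_j=f_j(z)+O(\delta^2)$, so $(w_j-t_*)/\delta$ lies within $O(\delta)$ of $[2,3]$. Hence $\operatorname{Im}w_{j+1}\ge cp/\delta$. By (2) and (4),
$$
\operatorname{Im}w_{k+1}\ge\tfrac12|G_\rho(w_k)|^2\operatorname{Im}w_k .
$$
Multiplying these inequalities,
$$
|\operatorname{Im}G_{\mu_{m,n}}(z)|=\frac{\operatorname{Im}w_m}{|w_m|^2}\ge c\,\frac p\delta\prod_{k=j+1}^m|f_k(z)|^{-2}=c\,\frac p\delta\,\Big|\frac{P_{j+1}(z)}{P_{m+1}(z)}\Big|^2 .
$$

In both cases $|P_{m+1}(z)|\asymp\delta$. In Case A, $|P_{j+1}(z)|\asymp1$ and $p/\delta=\delta^2$. In Case B, $|P_{j+1}(z)|\asymp\delta$ and $p/\delta=1$. So the right side is bounded below by a positive constant, and Stieltjes inversion gives $\mu_{m,n}(I)\ge c\delta$.

The interval $I$ is at distance at least $c\delta$ from the support of $\gamma_m$. Hence $d_L(\mu_{m,n},\gamma_m)\ge c'\delta$, which completes the proof of Theorem 1. ∎

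## 6. End of the proof of Theorem 2

Let $m+2$ be composite and let $\mu$ have unbounded support. Here a finite fourth moment suffices. By Lemma 4(ii), the Maassen measure $\sigma$ of $\mu$ has finite variance. Let $a$ be its mean.

By dominated convergence,
$$
W^2G_\sigma(W)-W=a+\int\frac{t^2}{W-t}\,d\sigma\to a
$$
as $|W|\to\infty$ with $\operatorname{Im}W$ bounded away from $0$. In the same sense,
$$
F_\sigma(W)=W-a+o(1). \tag{12}
$$

Take $q$ and $x_*$ as in Case B, and put $u_k=f_k(x_*)$. Then $u_k=0$ exactly when $q\mid k+2$, and $u_k=\infty$ exactly when $q\mid k+1$. In particular, $u_{q-2}=u_m=0$, and $q\le m$.

Let $\varepsilon=n^{-1/2}$, fix $\zeta\in\mathbb H$, and run (4) at $z=x_*+\varepsilon\zeta$. We have $1/G_\rho(w)=\varepsilon F_\sigma(w/\varepsilon)$ and $\operatorname{Im}(w_k/\varepsilon)\ge\operatorname{Im}\zeta$. We show by induction that, whenever $u_k$ is finite,
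$$
w_k=u_k+\varepsilon V_k(\zeta)+o(\varepsilon)
$$
for a holomorphic map $V_k:\mathbb H\to\mathbb H$. The induction starts with $V_0=\zeta$ and has two kinds of step.

* If $u_k\ne0$, then (12) gives the expansion of $w_{k+1}$, with $V_{k+1}=\zeta+(V_k-a)/u_k^2$.
* If $u_k=0$ and $k<m$, then $k+2\le m$ and $w_{k+1}\sim-1/(\varepsilon F_\sigma(V_k))$. By (12), $G_\rho(w_{k+1})\sim1/w_{k+1}$. This gives the expansion of $w_{k+2}$, with $V_{k+2}=\zeta+F_\sigma(V_k)$.

Only steps of the first kind occur before index $q-2$. So $V_{q-2}=A\zeta+A'$ with $A>0$ and $A'$ real, and $V_q=\zeta+F_\sigma(A\zeta+A')$. By (2), each later step decreases the imaginary part by at most a constant factor. Therefore
$$
\operatorname{Im}V_m(\zeta)\ge c\operatorname{Im}F_\sigma(A\zeta+A'). \tag{13}
$$

Let $\nu_n$ be the image of $\mu_{m,n}$ under $x\mapsto(x-x_*)/\varepsilon$. Then $G_{\nu_n}(\zeta)=\varepsilon/w_m\to1/V_m(\zeta)$. So $\nu_n$ converges vaguely to a nonzero finite measure $\nu$ with $G_\nu=1/V_m$.

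Suppose that $\nu$ had compact support. Then $V_m$ would extend holomorphically, with real values, across the real axis outside a compact set. By (13) and Stieltjes inversion, the Maassen measure of the centered translate of $\sigma$ would have compact support. So would $\sigma$, and hence $\mu$. This is a contradiction.

Thus, for each $R>0$, there is a bounded open interval $I$ outside $[-2R,2R]$ with $\nu(I)>0$. It follows that
$$
\liminf_{n\to\infty}\mu_{m,n}(x_*+\varepsilon I)>0 .
$$
For large $n$, the measure $\gamma_m$ gives no mass to the $R\varepsilon$-neighbourhood of $x_*+\varepsilon I$. Hence $d_L(\mu_{m,n},\gamma_m)\ge Rn^{-1/2}$ for all large $n$. Since $R$ is arbitrary, $\sqrt n\,d_L(\mu_{m,n},\gamma_m)\to\infty$. ∎
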